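\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{TheoPD}{Theorem (Bombieri--Vinogradov, in the form of Pan and Ding)}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\sumflat}{\sideset{}{^\flat}\sum}
\newcommand{\sumprime}{\sideset{}{'}\sum}

\begin{document}
\title[Small gaps between almost primes]
{Small gaps between almost primes from a product of Selberg weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q_1<q_2<\cdots$ be the products of two distinct primes. Goldston,
Graham, Pintz and Y{\i}ld{\i}r{\i}m proved that
\[
 \liminf_{n\to\infty}(q_{n+1}-q_n)\le 26 .
\]
We give a short proof, with $12$ in place of $26$. The weight is a product
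of five copies of Selberg's classical weight, and the only numerical fact
required is $\log 15>2.7$. The two asymptotic formulas behind the proof also
yield the later unconditional bound $6$, and bounded gaps between primes.
\end{abstract}

\maketitle

\section{Introduction}

A set $\cH=\{h_1,\ldots,h_k\}$ of $k$ integers is \emph{admissible} if it
misses some residue class modulo each prime. According to the prime tuples
conjecture, made quantitative by Hardy and Littlewood \cite{HL} in 1923,
infinitely many translates of such a set consist wholly of primes. In 2005,
Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY} showed that the primes
$p_1<p_2<\cdots$ satisfy
\begin{equation}\label{E:GPY}
 \liminf_{n\to\infty}\frac{p_{n+1}-p_n}{\log p_n}=0 ;
\end{equation}
see \cite{GMPY} for a shorter account. Together with Graham \cite{GGPY1},
they then found another proof of \eqref{E:GPY} and carried the method over
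to the \emph{$E_2$-numbers} $q_1<q_2<\cdots$, the products of two distinct
primes. The main new result of \cite{GGPY1} is
\begin{equation}\label{E:26}
 \liminf_{n\to\infty}(q_{n+1}-q_n)\le 26 .
\end{equation}
That paper also obtains the bound $6$ under a hypothesis of
Elliott--Halberstam type, which was removed in the sequel \cite{GGPY2}.
Bounded gaps between primes were established by Zhang \cite{Zhang}, and then
by Maynard \cite{Maynard} and Tao with a multidimensional sieve (see also
\cite{Polymath}). Sono \cite{Sono} adapted this sieve to $E_2$-numbers, and
Zhao \cite{Zhao} has recently sharpened its consequences for large clusters.

The work on $E_2$-numbers just cited quotes the Bombieri--Vinogradov theorem
and Motohashi's extension of it to convolutions \cite{Motohashi}. We quote one
classical statement of the same kind that serves both purposes. Given $N$ and
a function $f$, put $Y_a=\int_{N/a}^{2N/a}dx/\log x$ and
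\[
 \Delta_f(q)=\max_{(\rho,q)=1}\Biggl|
 \sum_{\substack{a\le\sqrt N\\(a,q)=1}}f(a)
 \Biggl(\sum_{\substack{N<ap\le 2N\\ ap\equiv\rho\ (\mathrm{mod}\ q)}}1
 \;-\;\frac{Y_a}{\phi(q)}\Biggr)\Biggr| ,
\]
where the inner sum is over primes $p$.

\begin{TheoPD}
Let $\sigma<1/2$ and $A>0$. Uniformly for $|f|\le1$,
\begin{equation}\label{E:PD}
 \sum_{q\le N^\sigma}\mu^2(q)\Delta_f(q)\ll_{A,\sigma}N(\log N)^{-A}.
\end{equation}
\end{TheoPD}

See \cite[Corollary 8.12]{PP}, or \cite[Lemma 2.3]{Wu} with $x=2N$,
$\alpha=1/2$ and $y=N,2N$. Apart from Mertens' estimates, this is the only
result about primes that we use. As usual, the primes are said to have
\emph{level of distribution} $\theta$ if \eqref{E:PD} holds for all
$\sigma<\theta$ when $f$ is supported on $a=1$.

Our purpose is to give a simple proof of the following theorem, which
contains \eqref{E:26}.

\begin{theorem}\label{T:12}
If $\cH$ is admissible and $k=5$, then infinitely many translates of $\cH$
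contain at least two $E_2$-numbers. In particular,
\[
 \liminf_{n\to\infty}(q_{n+1}-q_n)\le12 .
\]
\end{theorem}

The other statements about gaps in \cite{GGPY1} follow with no further
arithmetic. They are contained in the next two theorems, which are due to
\cite{GGPY2} and to \cite{Maynard,GPY} respectively. Neither is needed for
Theorem \ref{T:12}.

\begin{theorem}\label{T:6}
The first assertion of Theorem \ref{T:12} holds with $k=3$. In particular,
$\liminf(q_{n+1}-q_n)\le6$.
\end{theorem}

\begin{theorem}\label{T:Primes}
We have $\liminf(p_{n+1}-p_n)<\infty$, and hence \eqref{E:GPY}. If the primes
have level of distribution $\theta$ with $4(8-\sqrt{19})/15<\theta\le1$, then
$\liminf(p_{n+1}-p_n)\le16$.
\end{theorem}

We now describe the construction. Let $\cH$ be admissible, with $k\ge2$. Fix a
large integer $D\ge\max|h_i-h_j|$, put $W=\prod_{p\le D}p$, and choose $b$
with every $b+h_j$ coprime to $W$. A prime on a sum restricts it to
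$N<n\le2N$, $n\equiv b\pmod W$. A flat restricts it to squarefree positive
integers coprime to $W$. Let $\beta$ be the indicator function of the
$E_2$-numbers $pp'$ with $p\le\sqrt N<p'$. Following \cite{GPY,GGPY1}, we look
for a real function $w$ such that
\begin{equation}\label{E:S}
 S=\sumprime_n\Bigl(\sum_{m=1}^k\beta(n+h_m)-1\Bigr)w(n)^2
\end{equation}
is positive. Some $n>N$ then has two $E_2$-numbers among the $n+h_m$.

For squarefree $r$ and $0<t\le1/2$, define
\[
 \psi_p(n)=\begin{cases}-1&\text{if }p\mid n,\\
 1/(p-1)&\text{if }p\nmid n,\end{cases}\qquad
 \psi_r=\prod_{p\mid r}\psi_p,\qquad
 \Lambda_t(n)=\sumflat_{r\le N^t}\psi_r(n).
\]
Up to a constant factor, $\Lambda_t^2$ is Selberg's upper bound weight for
sifting an interval by the primes exceeding $D$. Our weights are the products
\[
 w_\bt(n)=\prod_{j=1}^k\Lambda_{t_j}(n+h_j),
\]
with $\bt$ in the region
\[
 \cR_k=\Bigl\{\bt\in(0,\infty)^k:\ \sum_{j\ne m}t_j<\tfrac14
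 \text{ for every }m\Bigr\}.
\]
Note that $\sum_jt_j<1/2$ on $\cR_k$. Put
\[
 B=\frac{\phi(W)}{W}\log N,\qquad X=\frac{NB^k}{W},\qquad
 K(s,t)=\int_0^{1/2}\frac{\min(s,u)\min(t,u)}{u(1-u)}\,du .
\]
Theorems \ref{T:12} through \ref{T:Primes} rest on two formulas.

\begin{theorem}\label{T:S0}
For fixed $\bs,\bt\in\cR_k$,
\[
 \sumprime_n w_\bs(n)w_\bt(n)
 =X\Bigl(\prod_{j}\min(s_j,t_j)+O(1/D)\Bigr).
\]
\end{theorem}

\begin{theorem}\label{T:S1}
For fixed $\bs,\bt\in\cR_k$ and $1\le m\le k$,
\[
 \sumprime_n\beta(n+h_m)w_\bs(n)w_\bt(n)
 =X\Bigl(K(s_m,t_m)\prod_{j\ne m}\min(s_j,t_j)+O(1/D)\Bigr).
\]
The same holds with the indicator function of the primes in place of $\beta$
and $s_mt_m$ in place of $K(s_m,t_m)$.
\end{theorem}

Three points account for the brevity of the proof.

First, the factor of the weight that belongs to the $E_2$-number is never
expanded as a divisor sum. In \cite{GGPY1} and \cite{Sono} the whole weight is
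expanded, and much of the labor goes into the cases where the small prime
factor divides one or both of the sieve variables. Here
$\Lambda_t(pp')=\Lambda_t(p)$ is evaluated in one line and becomes part of the
coefficient $f$ in \eqref{E:PD}. Only reduced residue classes occur, and
primes and $E_2$-numbers are treated together.

Second, the main terms are kept in the form of expectations, in which the
$\psi_r(n+h_j)$ are nearly orthogonal. One comparison with independent random
variables (Lemma \ref{L:Mean}) evaluates all of them. It replaces the
diagonalizations, changes of sieve variables and general mean value theorems
for multiplicative functions in \cite{GGPY1,GGPY2,Maynard,Sono}, as well as
the contour or Fourier integrals in \cite{GMPY,Polymath}.

Third, the unexpanded factor uses up none of the level of distribution. For
$k=5$ we may therefore take every $t_j$ close to $1/16$ instead of $1/20$.
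This is enough to make $S$ positive with no optimization of the weight.

The price is an error term $O(1/D)$ and no uniformity in $\cH$. We do not
recover the sharper auxiliary formulas of \cite[Theorems 5--7]{GGPY1}, and
the results on gaps do not need them.

Several ingredients are borrowed. The function $\psi_r$ is a normalized
Ramanujan sum, and this way of writing Selberg's weight is classical; see
\cite{HB,Goldston}. Products of one-dimensional weights were used by Goldston
and Y{\i}ld{\i}r{\i}m \cite{GY} and, with the modulus $W$, by Green and Tao
\cite{GT}. Linear combinations of the $w_\bt$ are essentially the
Maynard--Tao weights. Working with finite sums of products, and enlarging the
simplex by exempting the detected coordinate, are ideas of the Polymath
project \cite{Polymath}. Lemma \ref{L:Mean} is in the spirit of Kubilius'
model \cite{Kubilius}. The closest precedent for Theorem \ref{T:S1} is Sono's
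asymptotic formula \cite{Sono}, whose main term Zhao \cite{Zhao} rewrote as
an integral of a square. What we offer is the short derivation, together
with the observation that a single product of five factors suffices.

\medskip
{\it Notation:} The letters $p,p'$ denote primes, $\omega(d)$ is the number of
prime divisors of $d$, and $\E$ denotes expectation. We write
\[
 u_a=\frac{\log a}{\log N},\qquad Q=\prod_{D<p\le N}p,\qquad
 L(x)=\sumflat_{r\le x}\frac1{\phi(r)} .
\]
Implied constants may depend on $k$, but they depend on $D$ only when this is
shown. We always take $N$ large in terms of all fixed parameters, including
$D$. Thus a quantity that is $o(1)$ as $N\to\infty$ is also $O(1/D)$.

\section{Preliminary Lemmas}

We begin with the value of the weight at a prime.

\begin{lemma}\label{L:Prime}
For $x\ge1$ we have $L(x)=\frac{\phi(W)}{W}\log x+O_D(1)$. For $p>D$ and
$0<t\le1/2$ we have $0\le\Lambda_t(p)\le\Lambda_t(1)=L(N^t)\le B$ and
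\[
 \Lambda_t(p)/B=\min(t,u_p)+O(1/p)+O_D(1/\log N).
\]
\end{lemma}

\begin{proof}
The first statement is standard. Write
$1_{(r,W)=1}\,\mu^2(r)r/\phi(r)=\sum_{d\mid r}g(d)$. Then $g$ is
multiplicative, $g(p)=-1$ for $p\le D$, $g(p)=1/(p-1)$ and $g(p^2)=-p/(p-1)$
for $p>D$, and $g$ vanishes at all other prime powers. Hence
$\sum|g(d)|d^{-3/4}<\infty$ and $\sum g(d)/d=\phi(W)/W$, and the claim follows
from $L(x)=\sum_{d\le x}g(d)d^{-1}(\log(x/d)+O(1))$.

If $p\nmid r$, then $\psi_r(p)=1/\phi(r)=-\psi_{pr}(p)$. Cancelling these
pairs leaves
\[
 \Lambda_t(p)=\sumflat_{\substack{N^t/p<r\le N^t\\ p\nmid r}}\frac1{\phi(r)}
 =L(N^t)-L(N^t/p)+O(L(N)/p).
\]
Now apply the first statement, noting that $L(x)=0$ for $x<1$.
\end{proof}

In the next two lemmas $T\subseteq\{1,\ldots,k\}$, the numbers $s_j,t_j$ lie
in $(0,1/2]$, and
\[
 G(n)=\prod_{j\in T}\Lambda_{s_j}(n+h_j)\Lambda_{t_j}(n+h_j),\qquad
 \sigma=\sum_{j\in T}(s_j+t_j).
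\]
The function $G$ has period $Q$. Both lemmas use the fact that a prime $p>D$
divides at most one of the $n+h_j$.

\begin{lemma}\label{L:Mean}
Let $n$ be a random residue modulo $Q$ whose reductions modulo the primes
$p\mid Q$ are independent. Suppose that for each $j\in T$ the probability of
$p\mid n+h_j$ is within $\delta_p$ of $1/p$, where
$\sum_{p\mid Q}\delta_p\le2/D$. Then
\[
 \E\,G(n)=B^{|T|}\Bigl(\prod_{j\in T}\min(s_j,t_j)+O(1/D)\Bigr).
\]
\end{lemma}

\begin{proof}
For $U,V\subseteq T$, put
\[
 M_p(U,V)=\E\prod_{j\in U}\psi_p(n+h_j)\prod_{j\in V}\psi_p(n+h_j).
\]
Define $M_p'(U,V)$ in the same way, with the $n+h_j$ replaced by independent
uniformly distributed residues $n_j$ modulo $p$. Since $\psi_p(n_j)$ has mean
$0$ and variance $1/(p-1)$,
\[
 M_p'(U,V)=1_{U=V}\,(p-1)^{-|U|},\qquad
 \sum_{U,V}M_p'(U,V)=\Bigl(\frac p{p-1}\Bigr)^{|T|}.
\]
The product averaged in $M_p$ is at most $1$ in absolute value and depends
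only on the set $\{j\in T:p\mid n+h_j\}$. This set has at most one element, so
its distribution differs from that of $\{j\in T:p\mid n_j\}$ by
$O(\delta_p+p^{-2})$. Therefore
\begin{equation}\label{E:Close}
 \sum_{p\mid Q}\sum_{U,V}|M_p(U,V)-M_p'(U,V)|\ll1/D .
\end{equation}

By the definition of $\Lambda_t$ and independence,
\[
 \E\,G(n)=\sumflat_{\substack{r_j\le N^{s_j},\ r_j'\le N^{t_j}\\(j\in T)}}
 \ \prod_{p\mid Q}M_p(U_p,V_p),
\]
where $U_p=\{j:p\mid r_j\}$ and $V_p=\{j:p\mid r_j'\}$. If every $M_p$ is
replaced by $M_p'$, only the terms with $r_j=r_j'$ for all $j$ survive. The
sum then equals $\prod_{j\in T}L(N^{\min(s_j,t_j)})$, which gives the main
term by Lemma \ref{L:Prime}.

The replacement changes each term by at most
$\prod_p(M_p'+|M_p-M_p'|)-\prod_pM_p'$, evaluated at $(U_p,V_p)_{p\mid Q}$.
Distinct terms have distinct families $(U_p,V_p)_{p\mid Q}$, so we may bound
the total change by summing over all families. The result is
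\[
 \prod_{p\mid Q}\sum_{U,V}\bigl(M_p'+|M_p-M_p'|\bigr)
 -\prod_{p\mid Q}\sum_{U,V}M_p'
 \le\bigl(e^{O(1/D)}-1\bigr)\prod_{p\mid Q}\Bigl(\frac p{p-1}\Bigr)^{|T|},
\]
by \eqref{E:Close}. This is $O(B^{|T|}/D)$, since Mertens' theorem gives
\[
 \prod_{p\mid Q}\frac p{p-1}
 =\frac{\phi(W)}W\prod_{p\le N}\frac p{p-1}\ll B. \qedhere
\]
\end{proof}

The expansion of $G$ into congruence conditions serves only to control
remainders, so a crude form of it will do.

\begin{lemma}\label{L:Expand}
The function $G$ is a linear combination of indicator functions of residue
classes $\rho\bmod d$ with $d\le N^\sigma$, $d\mid Q$ and
$d\mid\prod_{j\in T}(\rho+h_j)$. The absolute values of the coefficients
belonging to a given $d$ have sum at most $(3k)^{\omega(d)}(\log N)^{4|T|}$.
\end{lemma}

\begin{proof}
We have $\psi_r(n)=\phi(r)^{-1}\sum_{e\mid(r,n)}\mu(e)e$. Hence
$\Lambda_t(n)=\sum_{e\mid n}\lambda_e$, where $\lambda_e=0$ unless $e\mid Q$
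and $e\le N^t$. As $e/\phi(e)=\sum_{r\mid e}1/\phi(r)$ for such $e$,
\[
 |\lambda_e|\le\frac e{\phi(e)}L(N)\le L(N)^2\le(\log N)^2 .
\]
Multiplying out $G$ gives systems of conditions $[e_j,e_j']\mid n+h_j$
$(j\in T)$. Such a system is insoluble unless the $[e_j,e_j']$ are pairwise
coprime, and then it defines one class modulo their product $d$. Each prime of
$d$ belongs to one index $j$ and divides $e_j$, $e_j'$ or both. So at most
$(3k)^{\omega(d)}$ systems give the same $d$.
\end{proof}

\section{Proof of Theorem \ref{T:S0}}

Take $T=\{1,\ldots,k\}$, so that $G=w_\bs w_\bt$ and $\sigma<1$. Let $x$ be
uniformly distributed modulo $Q$. A class modulo $d\mid Q$ contains $x$ with
probability $1/d$, and it contains $N/(Wd)+O(1)$ of the integers $n$ in our
sum. By Lemma \ref{L:Expand} and linearity,
\[
 \sumprime_nG(n)=\frac NW\,\E\,G(x)+O(N^{\sigma+o(1)}).
\]
The remainder is $o(X)$, and Lemma \ref{L:Mean} with $\delta_p=0$ completes
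the proof. \qed

\section{Proof of Theorem \ref{T:S1}}

Since $|\Lambda_t|\le N^t$, each term of the sum is $o(X)$. We may therefore
shift $n$ and assume that $h_m=0$, so that $(b,W)=1$. Take $T=\{j:j\ne m\}$;
then $\sigma<1/2$.

Let $\cA$ be the set of primes in $(D,\sqrt N]$ for the first assertion, and
let $\cA=\{1\}$ for the second. In either case the integers $n$ counted are
those of the form $ap$ with $a\in\cA$. Here $p>\sqrt N$, so the representation
is unique and $\Lambda_t(ap)=\Lambda_t(a)$ for $t\le1/2$. Put
\[
 f(a)=\Lambda_{s_m}(a)\Lambda_{t_m}(a)/B^2\quad(a\in\cA),
\]
and $f(a)=0$ otherwise. Then $0\le f\le1$ by Lemma \ref{L:Prime}, and the sum
to be evaluated is
\[
 \Sigma=B^2\sum_{a\in\cA}f(a)
 \sum_{\substack{N<ap\le2N\\ ap\equiv b\ (\mathrm{mod}\ W)}}G(ap).
\]

Every class $\rho\bmod d$ in Lemma \ref{L:Expand} is reduced, because
$0<|h_j|\le D$ for $j\in T$. Together with $b\bmod W$, it gives a reduced
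class modulo $Wd$. In the definition of $\Delta_f(Wd)$, the number of $p$ with
$ap$ in this class is compared with
\[
 \frac{Y_a}{\phi(W)}\cdot\frac{1_{(a,d)=1}}{\phi(d)} .
\]
The second factor is exactly the probability that $ax\equiv\rho\pmod d$, where
$x$ is a uniformly distributed \emph{reduced} residue modulo $Q$. Hence, by
linearity,
\begin{equation}\label{E:Transfer}
 \Sigma=\frac{B^2}{\phi(W)}\sum_{a\in\cA}f(a)Y_a\,\E\,G(ax)
 +O\Bigl((\log N)^{4k}\sumflat_{d\le N^\sigma}
 (3k)^{\omega(d)}\Delta_f(Wd)\Bigr).
\end{equation}

An integer up to $2N$ has $O(\log N)$ prime factors, and $Y_a\le N/a$. Thus
trivially $\Delta_f(Wd)\ll N(\log N)/\phi(d)$. By Cauchy's inequality and
\eqref{E:PD}, the sum over $d$ in \eqref{E:Transfer} is
\[
 \ll\Bigl(N\log N\prod_{p\le N}\Bigl(1+\frac{9k^2}{p-1}\Bigr)\Bigr)^{1/2}
 \Bigl(\sumflat_{d\le N^\sigma}\Delta_f(Wd)\Bigr)^{1/2}
 \ll_{A,\sigma}\frac N{(\log N)^{A}}
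\]
for every $A$. So the remainder in \eqref{E:Transfer} is $o(X)$.

For $p\mid Q$ and $j\in T$, the probability that $p\mid ax+h_j$ is $1/(p-1)$
if $p\ne a$, and $0$ if $p=a$. Lemma \ref{L:Mean} therefore applies to $ax$,
uniformly in $a$, with $\delta_p=1/(p(p-1))$ for $p\ne a$ and $\delta_p=1/p$
for $p=a$. Also $Y_a\sim N/(a(1-u_a)\log N)$ uniformly in $a$, and
$NB^{k+1}/(\phi(W)\log N)=X$. Since $f\ge0$, we obtain
\[
 \Sigma=X\Bigl(\prod_{j\ne m}\min(s_j,t_j)+O(1/D)\Bigr)
 \sum_{a\in\cA}\frac{f(a)}{a(1-u_a)}+o(X).
\]
We evaluate the last sum by Lemma \ref{L:Prime}. If $\cA=\{1\}$, it is
$s_mt_m+o(1)$. Otherwise it is
\[
 \sum_{D<p\le\sqrt N}\frac{\log p}{p\log N}\cdot
 \frac{\min(s_m,u_p)\min(t_m,u_p)}{u_p(1-u_p)}
 +O\Bigl(\frac1D\Bigr)+O_D\Bigl(\frac{\log\log N}{\log N}\Bigr).
\]
The second fraction is a Lipschitz function of $u_p\in(0,1/2]$. Partial
summation from $\sum_{p\le y}(\log p)/p=\log y+O(1)$ shows that the sum over
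$p$ tends to $K(s_m,t_m)$. \qed

\section{Proofs of Theorems \ref{T:12} through \ref{T:Primes}}

\begin{proof}[Proof of Theorem \ref{T:12}]
Let $0<t<1/16$, so that $\bt=(t,t,t,t,t)\in\cR_5$, and take $w=w_\bt$ in
\eqref{E:S}. We have
\[
 K(t,t)\ge\int_0^tu\,du+t^2\int_t^{1/2}\frac{du}{u(1-u)}
 =t^2\Bigl(\frac12+\log\frac{1-t}t\Bigr).
\]
Theorems \ref{T:S0} and \ref{T:S1} now give
\[
 \frac SX\ge t^5\Bigl\{5t\Bigl(\frac12+\log\frac{1-t}t\Bigr)-1\Bigr\}-O(1/D).
\]
As $t\to1/16$, the expression in braces tends to
\[
 \frac5{16}\Bigl(\frac12+\log15\Bigr)-1=\frac5{16}(\log15-2.7),
\]
which is positive because $\log 15=2.708\ldots$. Fix $t$ close to $1/16$, and
then fix $D$ large. Then $S>0$ for all large $N$. The bound $12$ comes from
the admissible set $\{0,2,6,8,12\}$.
\end{proof}

This completes the proof of \eqref{E:26}. For the two supplementary theorems
we use linear combinations of the $w_\bt$. Let $F\in L^2(\cR_k)$ be real, and
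extend it by zero. Put $F_{m,u}=\int_0^uF\,dx_m$, a function of the other
$k-1$ variables, and set
\[
 I=\|F\|_2^2,\qquad
 J=\sum_{m=1}^k\int_0^{1/2}\frac{\|F_{m,u}\|_2^2}{u(1-u)}\,du,\qquad
 J^*=\sum_{m=1}^k\|F_{m,1/2}\|_2^2 .
\]

\begin{lemma}\label{L:Criterion}
If $J>I$ for some $F$, then infinitely many translates of $\cH$ contain two
$E_2$-numbers. If $J^*>I$ for some $F$, then infinitely many contain two
primes.
\end{lemma}

\begin{proof}
The forms $I,J,J^*$ are continuous on $L^2(\cR_k)$, because
$\|F_{m,u}\|_2^2\le u\|F\|_2^2$. Let $\chi_\bt$ be the indicator function of
$\prod_j(0,t_j]$. The $\chi_\bt$ with $\bt\in\cR_k$ span a dense subspace,
since by inclusion and exclusion their span contains the indicator function of
every box $\prod_j(s_j,t_j]$ with closure in $\cR_k$. So we may suppose that
$F$ is a finite sum $\sum c_\bt\chi_\bt$. Take $w=\sum c_\bt w_\bt$. By
Theorems \ref{T:S0} and \ref{T:S1} and bilinearity, $S/X=J-I+O_F(1/D)$, which
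is positive for large $D$. For primes, $J^*$ replaces $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:6}]
Put $y_j=4x_j$ and $v=4u$, and take $F=3/2-y_1-y_2-y_3$ on $\cR_3$. Write
$\ell=1-\max(y_2,y_3)$ and $z=\min(y_2,y_3)$, and put
$\eta=\min(\ell,1-\ell)$ and $\gamma=\max(\ell,1/2)$. Each of the halves
$y_2<y_3$ and $y_3<y_2$ of $\cR_3$ is described by $0<\ell<1$, $0<y_1<\ell$,
$0<z<\eta$. In these coordinates
\[
 F=\gamma+(\ell/2-y_1)+(\eta/2-z),
\]
and so
\[
 4^3I=2\int_0^1\eta\ell\Bigl(\gamma^2+\frac{\ell^2+\eta^2}{12}\Bigr)d\ell
 =\frac9{80}.
\]
The three summands of $J$ are equal, so consider $m=1$. By Cauchy's inequality
in $z$, omitting the term $\eta/2-z$, which has mean zero, can only decrease
this summand. Thus $4^4J\ge6\int_0^1\eta H(\ell)\,d\ell$, where
\[
 H(\ell)=\int_0^\ell\frac{v(\gamma+(\ell-v)/2)^2}{1-v/4}\,dv
 +\gamma^2\ell^2\log\frac{4-\ell}\ell .
\]
The integrand is at least $\gamma^2v(1+v/4)+\gamma v(\ell-v)$. The logarithm
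is convex on $(0,1]$, so its tangent at $\ell=2/3$ and the inequality
$\log5>8/5$ show that it is at least $(14-9\ell)/5$. Hence
\[
 H(\ell)\ge\frac{33}{10}\gamma^2\ell^2-\frac{103}{60}\gamma^2\ell^3
 +\frac16\gamma\ell^3 .
\]
Integrating term by term,
\[
 \int_0^1\eta H(\ell)\,d\ell\ge
 \frac{33}{10}\cdot\frac{43}{1280}-\frac{103}{60}\cdot\frac{107}{4480}
 +\frac16\cdot\frac{21}{640}=\frac{2531}{33600}.
\]
Therefore $J/I\ge2531/2520>1$, and Lemma \ref{L:Criterion} applies. The bound
$6$ comes from the admissible set $\{0,2,6\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Primes}]
We use Maynard's test function \cite{Maynard}, with crude constants. Put
$A=\log(k+1)$ and $\kappa=32kA$. Let $g(x)=1/(1+\kappa x)$ on $(0,k/\kappa)$,
and let $g=0$ elsewhere. Then
\[
 \int g=\frac A\kappa,\qquad
 \frac1{2\kappa}\le\Gamma:=\int g^2\le\frac1\kappa,\qquad
 \int xg(x)^2\,dx\le\frac A{\kappa^2}.
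\]
Take $F=\prod_jg(x_j)$ if $\sum_jx_j<1/4$, and $F=0$ otherwise, so that
$I\le\Gamma^k$. The probability density $g^2/\Gamma$ has mean at most
$1/(16k)$. For independent $x_j$ with this density, Markov's inequality gives
$\sum_{j\ne m}x_j<1/8$ with probability at least $1/2$. In that event the
cutoff does not restrict $x_m$, because $k/\kappa<1/8$. Hence
\[
 \frac{J^*}I\ge\frac k{2\Gamma}\Bigl(\frac A\kappa\Bigr)^2
 \ge\frac{\log(k+1)}{64},
\]
which exceeds $1$ for large $k$. Any $k$ primes greater than $k$ form an
admissible set, so Lemma \ref{L:Criterion} proves the first assertion.

Now suppose that the primes have level of distribution $\theta\le1$. The proof
of Theorem \ref{T:S0} needs only $\sigma<1$, and that of the prime case of
Theorem \ref{T:S1} now needs only $\sigma<\theta$. Both results, and the prime
case of Lemma \ref{L:Criterion}, therefore hold with $\cR_k$ replaced by the
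simplex $\{\bt\in(0,\infty)^k:\sum_jt_j<\theta/2\}$. Take $k=6$ and
$F=1+c(1-2\theta^{-1}\sum_jx_j)$, which corresponds to the choice in
\cite{GGPY1}. The integral of $(1-\sum_jy_j)^i$ over the standard
$n$-dimensional simplex is $i!/(n+i)!$, and this gives
\[
 8!\,(2/\theta)^6(J^*-I)=\theta(48+18c+2c^2)-(56+16c+2c^2).
\]
As a polynomial in $c$, the right side has discriminant
$-4(15\theta^2-64\theta+48)$. This is positive in the stated range of
$\theta$, so $J^*>I$ for some $c$. The bound $16$ comes from the admissible
set $\{0,4,6,10,12,16\}$.
\end{proof}

\end{document}
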